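\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Sharp criteria for robustness in the Poisson Boolean model with convex grains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent\textbf{Abstract:}
A rotation-invariant law of convex grains in $\R^d$ is \emph{robust} if the associated Poisson Boolean model percolates at every positive intensity. Gracar, Korfhage and M\"orters gave a sufficient condition in terms of the tail indices of the $d$ diameters of the grain, and conjectured that no better condition of this kind exists. We disprove this in every dimension $d\ge3$ and determine exactly which tail indices force robustness, boundary cases included. This follows from a criterion for arbitrary grain distributions, which assumes neither regular variation nor any particular dependence between the diameters. Its necessary and its sufficient form differ only by a slowly varying factor in the diameters.
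\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

Let $d\ge2$ and let $C\subset\R^d$ be a random convex body whose law is invariant under rotations and which contains a ball of deterministic radius. Place independent copies of $C$, the \emph{grains}, at the points of a Poisson process of intensity $u>0$, and write $\mathscr C$ for their union. The grain distribution is \emph{robust} if for every $u>0$ the set $\mathscr C$ almost surely has an unbounded component, and \emph{non-robust} otherwise. A dilation only changes $u$, so we assume throughout that $C$ contains a ball of diameter one.

For balls of random radius $R$, Hall~\cite{Hall} proved non-robustness under a moment condition, and Gou\'er\'e~\cite{Gou} showed that it holds exactly when $\EE[R^d]<\infty$. Robust balls therefore cover the whole space. Teixeira and Ungaretti~\cite{TU} found that long thin ellipses in the plane can be robust without doing so; see also \cite[Section~3.1]{JJL}. General convex grains were studied by Gracar, Korfhage and M\"orters~\cite{GKM}, with further work in~\cite{GK,Kor}. They describe a grain by the following quantities.

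\begin{mydef}
Set $C_1=C$. For $k=1,\dots,d$, the \emph{$k$-th diameter} $D^{(k)}$ is the diameter of $C_k$, and $C_{k+1}$ is the orthogonal projection of $C_k$ along a measurably chosen segment realising this diameter. Thus $D^{(1)}\ge\dots\ge D^{(d)}\ge1$. We say that $D^{(k)}$ has \emph{tail index} $-\alpha_k$ if $r\mapsto\PP(D^{(k)}\ge r)$ is regularly varying with that index, and we put $\alpha_k=\infty$ if $D^{(k)}$ is bounded.
\end{mydef}

By \cite[Theorem~1.2]{GKM}, the grain distribution is robust if $\alpha_k<\min\{2k,d\}$ for some $k$. This criterion is \emph{universal}, meaning that it ignores the dependence between the diameters. In the remarks following that theorem it is conjectured to be the best universal criterion for $d\ge3$. Our first result shows that it is not, and gives the best one.

\begin{theorem}\label{thm:universal}
Let $0<\alpha_1\le\dots\le\alpha_d\le\infty$. Every grain distribution with tail indices $-\alpha_1,\dots,-\alpha_d$ is robust if and only if at least one of the following holds:
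\begin{enumerate}[(a)]
\item $\alpha_k<\min\{2k,d\}$ for some $1\le k\le d$;
\item $\alpha_m(\alpha_k+d-2k)<2dm$ for some integers $1\le k<d/2<m\le d-k$.
\end{enumerate}
\end{theorem}

\noindent\textit{Remarks:}
\begin{itemize}
\item Let $d\ge3$ and $\alpha_1=\dots=\alpha_{d-1}=d+\varepsilon$, except that $\alpha_1$ is lowered to $2+\varepsilon$. Then (a) fails, while (b) holds with $(k,m)=(1,d-1)$ for small $\varepsilon>0$. So the conjecture fails in every dimension $d\ge3$.
\item For $d=3$, condition (b) reads $\alpha_2(\alpha_1+1)<12$. It describes two kinds of grain cooperating. A cube of side $r$ contains about $r^{3-\alpha_1}$ sticks of length $r$ and a few discs of radius $b=r^{3/\alpha_2}$. A given stick hits a given disc with probability about $(b/r)^2$. The sticks therefore link the discs when $r^{3-\alpha_1}(b/r)^4$ is large, which is condition~(b).
\end{itemize}

It was observed in~\cite{GKM} that the tail indices do not always decide robustness. Our second result treats the joint law of the diameters. We measure lengths on a logarithmic scale.

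\begin{mydef}\label{def:words}
A \emph{shape} is a vector $x\in\Z^d$ with $x_1\ge\dots\ge x_d\ge0$. Its \emph{size} is $|x|=x_1$ and its \emph{cost} is
\[
c(x)=-\log_2\PP\big(D^{(j)}\ge2^{x_j}\text{ for all }j\big)\in[0,\infty].
\]
For shapes $x,y$ and an integer $r\ge0$, let $z_1,\dots,z_d$ be the $d$ largest of the $3d$ numbers $x_1,\dots,x_d,\,y_1,\dots,y_d,\,r,\dots,r$. For $\lambda\in[-1,1]$ put
\[
t_\lambda(x,y;r)=\sum_{j=1}^d\big(z_j+\lambda z_j^{3/4}\big),\qquad t=t_0 .
\]
A \emph{word} is a finite sequence $X=(x^1,\dots,x^n)$ of shapes, called its \emph{letters}. A \emph{skeleton} is a nonempty set $I\subset\{1,\dots,n\}$. Arrange the letters on a circle and join each $i\in I$ by an \emph{edge} to the next element $j$ of $I$, which is $i$ itself if $I=\{i\}$. The \emph{gap} $r$ of this edge is the largest size of a letter it skips, or $0$ if it skips none. Its \emph{value} is $t_\lambda(x^i,x^j;r)$. Let $T_\lambda(I)$ be the sum of the values of the edges, let $c(I)=\sum_{i\in I}c(x^i)$, and call
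\[
W_\lambda(I)=T_\lambda(I)-c(I)
\]
the \emph{weight} of $I$. The word is \emph{$\lambda$-supercritical} if $W_\lambda(I)>0$ for every skeleton~$I$.
\end{mydef}

Up to constants, $u2^{t(x,y;r)-c(y)}$ is the expected number of grains of shape $y$ within distance $2^r$ of a grain of shape $x$. A word is a pattern that a path of grains may repeat, and each skeleton gives a first moment obstruction to such a path. The next theorem says that there are essentially no other obstructions.

\begin{theorem}\label{thm:general}
The following hold for every grain distribution.
\begin{enumerate}[(i)]
\item It is robust if, for every $\ell$, there is a $(-1)$-supercritical word whose letters all have size at least $\ell$.
\item It is non-robust if, for some $\ell$, there is no $1$-supercritical word whose letters all have size at least $\ell$.
\end{enumerate}
\end{theorem}

Passing from $t$ to $t_{\pm1}$ multiplies every length $r$ by $h(r)^{\pm1}$, where
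\[
h(r)=2^{(\log_2r)^{3/4}}
\]
is slowly varying. On the level of exponents the two conditions therefore match.

\begin{corollary}\label{cor:index}
Let
\[
\Lambda=\lim_{\ell\to\infty}\ \sup_X\ \min_I\ \frac{T_0(I)}{c(I)}\in[0,\infty],
\]
where $X$ ranges over the words with all letters of size at least $\ell$, and $I$ over the skeletons of $X$. The grain distribution is robust if $\Lambda>1$ and non-robust if $\Lambda<1$.
\end{corollary}

\noindent\textit{Remarks:}
\begin{itemize}
\item The robustness criteria in \cite[Theorems~1.2 and~1.3]{GKM} correspond to words with one letter. Condition (b) uses two letters.
\item Theorem~\ref{thm:general} is not an exact equivalence. It leaves a window of width $h^{\pm1}$, and so it does not contain the exact moment condition of~\cite{Gou} for balls. Moreover, $\Lambda$ is a variational quantity for which we have no closed form in general.
\item Controlling paths through a skeleton is an idea of Gracar, L\"uchtrath and M\"orters~\cite{GLM}. Their skeleton is fixed by the marks along the path, whereas we optimise over all subsets. Requiring every substructure to have a large first moment is the principle behind Bollob\'as' threshold theorem for subgraphs~\cite{Bol}. The second moment method for oriented paths is classical, see~\cite{CD}.
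\end{itemize}

The following examples are treated in Section~\ref{sec:examples}.

\subsubsection*{Sticks and discs.}
Let $d=3$ and $2<\alpha_1\le\alpha_2$ with $\alpha_2>3$. According to a fair coin, let $C$ be a uniformly rotated ellipsoid with axes $(R_1,1,1)$ or $(R_2,R_2,1)$, where $\PP(R_k\ge r)=r^{-\alpha_k}$ for $r\ge1$. Each of the two kinds of grain is non-robust on its own, but
\begin{itemize}
\item $C$ is robust if $\alpha_2(\alpha_1+1)<12$,
\item $C$ is non-robust if $\alpha_2(\alpha_1+1)>12$.
\end{itemize}

\subsubsection*{Ellipsoids with strongly dependent axes.}
Let $d=3$ and $0<\gamma<1$. Let $C$ be a uniformly rotated ellipsoid with axes $(D,D^\gamma,1)$, where $\PP(D\ge r)=r^{-\alpha}$ for $r\ge1$. In~\cite{GKM} this is shown to be robust for $\alpha<2+\gamma$ and non-robust for $\alpha>\min\{3,2+4\gamma\}$. Neither bound is sharp:
\begin{itemize}
\item $C$ is robust if $\alpha<\frac12\big(3+\sqrt{1+8\gamma}\big)$,
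\item $C$ is non-robust if $\alpha>2+\frac{2\gamma}{1+\gamma}$.
\end{itemize}
For $\gamma=\frac12$ this narrows the critical range from $[2.5,3]$ to $[2.61,2.67]$.

\subsection*{Structure of the paper}
Section~\ref{sec:words} contains three deterministic lemmas on words. The two parts of Theorem~\ref{thm:general} are proved in Sections~\ref{sec:robust} and~\ref{sec:nonrobust}, and Theorem~\ref{thm:universal} in Section~\ref{sec:universal}. Section~\ref{sec:examples} deals with the examples.

\section{Proofs}

We write $K$ for a positive constant that may change from line to line and depends only on $d$, unless stated otherwise. We use the marking, mapping and multivariate Mecke theorems for Poisson processes, for which see~\cite{LP}. By ergodicity, the existence of an unbounded component has probability zero or one.

We need two geometric facts from~\cite{GKM}. First, $C$ lies in a box with side lengths $D^{(1)},\dots,D^{(d)}$, as these are its widths in $d$ orthogonal directions. Second, $C$ contains a box with side lengths $D^{(j)}/K$. Indeed, $\vol(C)\ge\prod_jD^{(j)}/d!$ by \cite[Section~2.1]{GKM}. After mapping the outer box affinely to the unit cube, the inradius is at least the ratio of volume to surface area, hence at least $1/(2d\cdot d!)$.

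The definition of $t$ makes sense for nonnegative real arguments. Put
\[
k_x(s)=\#\{j\colon x_j>s\},\qquad f_x(s)=\sum_j(x_j-s)^+=\int_s^\infty k_x(s')\,ds' .
\]
Since $k_x+k_y$ is nonincreasing,
\begin{equation}\label{eq:t}
t(x,y;r)=dr+\int_r^\infty\min\{d,k_x(s)+k_y(s)\}\,ds=\min_{s\ge r}\big\{ds+f_x(s)+f_y(s)\big\}.
\end{equation}
We call $s$ a \emph{resolution}. The minimum is attained at some $s\le\max\{|x|,|y|,r\}$.

The function $\psi_\lambda(z)=z+\lambda z^{3/4}$ is nondecreasing on the nonnegative integers, where $0\le\psi_\lambda(z)\le2z$. Applying it to each coordinate gives $t_\lambda(x,y;r)=t(\psi_\lambda x,\psi_\lambda y;\psi_\lambda r)$. With $M=\max\{|x|,|y|,r\}$ we have $M\le t(x,y;r)\le dM$ and
\begin{equation}\label{eq:slack}
(\lambda'-\lambda)M^{3/4}\le t_{\lambda'}(x,y;r)-t_\lambda(x,y;r)\le d(\lambda'-\lambda)M^{3/4}\qquad\text{for }\lambda\le\lambda'.
\end{equation}
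In particular, $|T_{\pm1}(I)-T_0(I)|\le d\ell^{-1/4}T_0(I)$ if all letters have size at least $\ell$. Hence Corollary~\ref{cor:index} follows from Theorem~\ref{thm:general}.

\subsection{Three lemmas on words}\label{sec:words}

In this section the cost may be any nonnegative function of the shape. Until the end of Section~\ref{sec:nonrobust}, all letters have size at least $\ell_0$, which is large in terms of~$d$.

A \emph{subword} $U$ consists of consecutive letters, without wrapping around the circle. We write $\#U$ for its number of letters and $|U|$ for their largest size. For a skeleton $J$ of $U$, the \emph{closing edge} is the edge from its last element to its first. The \emph{open weight} $W^\circ_\lambda(J)$ is the weight with the value of this edge omitted.

\begin{lemma}\label{lem:delete}
Let $X$ be $\lambda$-supercritical, and let $U$ be a subword having a skeleton $J$ with $W^\circ_\lambda(J)\le-4d|U|$. Then the word $X'$ obtained by deleting $U$ is nonempty and $\lambda$-supercritical.
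\end{lemma}

\begin{proof}
Apply $\psi_\lambda$ to all letters, keeping their costs, and let $\ell=\psi_\lambda(|U|)\le2|U|$. The closing edge of $J$ in $U$ has value at most $d\ell$, so $J$ has nonpositive weight in $U$. Hence $U\ne X$.

Let $I$ be a skeleton of $X'$. One of its edges, say with letters $y,z$, passes over the place of $U$. Let $s$ be an optimal resolution for it in~\eqref{eq:t}. If $s\ge\ell$, then reinserting $U$ does not change the value of this edge, so $I$ has the same weight in $X'$ as in~$X$.

If $s<\ell$, consider the skeleton $I\cup J$ of $X$. The edge is replaced by the inner edges of $J$ and two further edges with gaps at most $\ell$. Using resolution $\ell$, the values of these two add up to at most $2d\ell+f_y(s)+f_z(s)$. So the weight of $I\cup J$ in $X$, which is positive, is at most the weight of $I$ in $X'$ plus $2d\ell-4d|U|\le0$.
\end{proof}

Call a word \emph{good} if every subword $U$ satisfies $\#U\le2^{|U|^{2/3}}$. Call it \emph{minimal bad} if it is not good but all its proper subwords are. Every word that is not good has a minimal bad subword.

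\begin{lemma}\label{lem:long}
Let $-1\le\lambda\le\frac12$ and let $U$ be minimal bad with $|U|=\ell$. If no proper subword of $U$ is $(\lambda+\frac12)$-supercritical, then $U$ has a skeleton $J$ with $W^\circ_\lambda(J)\le-\ell^{5/4}/8$.
\end{lemma}

\begin{proof}
Let $p_1<\dots<p_q$ be the positions of the letters of size greater than $\ell/2$. The stretches separated by them are good, so $2^{\ell^{2/3}}<\#U\le q+(q+1)2^{(\ell/2)^{2/3}}$. Hence $q\ge2^{\ell^{2/3}/4}$.

For $a<b$, the proper subword occupying the positions $(p_a,p_b]$ has a skeleton $I_{ab}$ with $W_{\lambda+1/2}(I_{ab})\le0$. The letter at $p_b$ is an endpoint of an edge or is skipped by one, so \eqref{eq:slack} gives $W_\lambda(I_{ab})\le-\ell^{3/4}/4$.

Now apply $\psi_\lambda$ to all letters. Let $x$ be the first letter of $I_{ab}$ and let $s\le2\ell$ be an optimal resolution for its closing edge. With $\delta=\ell^{3/4}/(8d+8)$, colour the pair $(a,b)$ by
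\[
\big(\lfloor s/\delta\rfloor,\ \lfloor f_x(s)/\delta\rfloor\big).
\]
There are $Q\le K\ell^{1/2}$ colours, so $q>N^Q$ for $N=\lceil\ell^{1/2}\rceil$. It follows that there are $a_0<\dots<a_N$ such that all pairs $(a_{i-1},a_i)$ have the same colour. This is the argument of Erd\H os and Szekeres~\cite{ES}: the vectors listing, for each colour, the length of the longest monochromatic increasing path ending at $a$ are different for different~$a$.

Let $J$ be the union of the $N$ skeletons $I_{a_{i-1}a_i}$. Consider two consecutive ones, with first letters $x,x'$ and resolutions $s,s'$, and let $y$ be the last letter of the earlier one. In $J$ the edge from $y$ to $x'$ has gap at most $\max\{s,s'\}$, so its value is at most
\[
d\max\{s,s'\}+f_y(s)+f_{x'}(s')\le ds+f_y(s)+f_x(s)+(d+1)\delta .
\]
This exceeds the value of the closing edge it replaces by at most $\ell^{3/4}/8$. Therefore $W^\circ_\lambda(J)\le-N\ell^{3/4}/8$.
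\end{proof}

For a sequence of letters $(x^i)$ and $i<j$, let $r_{ij}$ be the largest size strictly between positions $i$ and $j$, or $0$ if $j=i+1$. The next lemma is a variant of the cycle lemma~\cite{DM}.

\begin{lemma}\label{lem:root}
Extend a $\lambda$-supercritical word of length $n$ periodically to $(x^i)_{i\in\Z}$, and put $w(i,j)=t_\lambda(x^i,x^j;r_{ij})-c(x^j)$. There is an index $i_0$ such that $\sum_{l=1}^kw(i_{l-1},i_l)>0$ for all $k\ge1$ and all $i_0<i_1<\dots<i_k$.
\end{lemma}

\begin{proof}
Applying $\psi_\lambda$, we may take $\lambda=0$. If the claim fails, a sequence of nonpositive weight starts at every index. Concatenating such sequences gives a closed walk on $\Z/n\Z$ of nonpositive weight. Reducing step lengths modulo $n$ to $\{1,\dots,n\}$ does not increase the weight. The walk splits into simple cycles, so there is a cyclic permutation $\pi$ of a nonempty set $I\subset\Z/n\Z$ with nonpositive weight. Choose one with $\#I$ minimal.

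As $W_0(I)>0$, the map $\pi$ does not send each element of $I$ to the next one. So some step $i\to j$ passes over an element of $I$. Lift to $\Z$, with $i<j<i+n$, and follow $\pi$ from that element until it leaves the interval $(i,j)$. It cannot leave at $j$, whose predecessor is $i$. We thus find a step $i'\to j'$ with $i<i'<j<j'$.

Let $r=r_{ij}\ge|x^{i'}|$ and $r'=r_{i'j'}\ge|x^j|$. We claim that
\[
t\big(x^i,x^{j'};\max\{r,r'\}\big)+t\big(x^{i'},x^j;\min\{r,r'\}\big)\le t(x^i,x^j;r)+t(x^{i'},x^{j'};r').
\]
Compare the integrands in~\eqref{eq:t}, taking the integrand to be $d$ below the gap. Below $\min\{r,r'\}$ both sides give $2d$. For $r\le s<r'$ we have $k_{x^{i'}}(s)=0$, so the left side gives $d+k_{x^j}(s)$ and the right side at least as much. The range $r'\le s<r$ is symmetric. Above $\max\{r,r'\}$ we have $k_{x^{i'}}=k_{x^j}=0$, and the comparison is $\min\{d,k_{x^i}+k_{x^{j'}}\}\le k_{x^i}+k_{x^{j'}}$. This proves the claim.

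Replacing the two steps by $i\to j'$ and $i'\to j$ therefore does not increase the weight. It splits $\pi$ into two shorter cycles, one of which has nonpositive weight. This contradicts minimality.
\end{proof}

\subsection{The criterion for robustness}\label{sec:robust}

We prove Theorem~\ref{thm:general}(i). Fix $u>0$, and fix $p<1$ above the critical value of bond percolation on $\Z^2$. We will choose $\ell_0$ large in terms of $d$, $u$ and $p$.

\paragraph{Choice of the word.}
There is a good $(-\frac12)$-supercritical word. To see this, take a shortest $(-1)$-supercritical word. If it is good, we are done. Otherwise it has a minimal bad subword $U$. If no proper subword of $U$ were $(-\frac12)$-supercritical, Lemmas~\ref{lem:long} and~\ref{lem:delete} would produce a shorter $(-1)$-supercritical word. So some proper subword of $U$ is $(-\frac12)$-supercritical, and it is good.

Let this word have $n$ letters and largest size $\ell$, so that $n\le2^{\ell^{2/3}}$. Extend it periodically and shift it so that $i_0=0$ in Lemma~\ref{lem:root}. Write $t_{ij}=t(x^i,x^j;r_{ij})$ and $M_{ij}=\max\{|x^i|,\dots,|x^j|\}$. By~\eqref{eq:slack},
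\begin{equation}\label{eq:rooted}
\sum_{l=1}^k\big(t_{i_{l-1}i_l}-c(x^{i_l})\big)\ge\frac12\sum_{l=1}^kM_{i_{l-1}i_l}^{3/4}\qquad\text{whenever }0=i_0<i_1<\dots<i_k.
\end{equation}

\paragraph{Boxes.}
With $\eta=1/(200d)$ define
\[
Q_x=[-2^{x_1+1},2^{x_1+1}]\times\prod_{j=2}^d[-\eta2^{x_j},\eta2^{x_j}],\qquad P_x=\{z\in Q_x\colon z_1\ge2^{x_1}\}.
\]
Every $z\in P_x$ has norm at most $3\cdot2^{|x|}$ and makes an angle of at most $1/200$ with $e_1$. We dilate the configuration by a constant, so that every grain whose original diameters satisfy $D^{(j)}\ge2^{x_j}$ for all $j$ contains a congruent copy of $Q_x$. Rotating each grain together with its box by an independent uniform rotation, we may assume that the boxes are uniformly oriented.

Give each grain an independent label, consisting of a shape $x\neq0$ and one of a bounded number of colours. As $\sum_{x\ne0}|x|^{-d-1}<\infty$, each label can be given probability at least $|x|^{-d-1}/K$. Keep the grain if $D^{(j)}\ge2^{x_j}$ for all $j$. For each colour this gives independent Poisson processes $\Pi_x$ on $\R^d\times SO(d)$, with constant intensities
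\begin{equation}\label{eq:mu}
\mu_x\ge K^{-1}u\,|x|^{-d-1}2^{-c(x)}
\end{equation}
with respect to the product of Lebesgue measure and Haar probability measure. For every $g=(z,\Theta)\in\Pi_x$, the box $z+\Theta Q_x$ lies in $\mathscr C$.

\paragraph{A random chain of boxes.}
Fix $g_0=(z_0,\Theta_0)$ and a unit vector $v$, and let $N=3000n^2$. For $i\ge1$ let $\Theta_i$ be uniform among the rotations with $\measuredangle(\Theta_ie_1,v)\le1/200$. For $i\ge0$ let $A_i$ and $B_i$ be uniform in $P_{x^i}$. All these variables are independent. Put
\[
z_i=z_{i-1}+\Theta_{i-1}A_{i-1}+\Theta_iB_i,\qquad g_i=(z_i,\Theta_i)\qquad(1\le i\le N).
\]
Then $(g_i)$ is a Markov chain, and consecutive boxes $z_i+\Theta_iQ_{x^i}$ share the point $z_i-\Theta_iB_i$. For $i\ge1$, the vectors $\Theta_iA_i$ and $\Theta_iB_i$ make an angle of at most $1/100$ with $v$. In particular $\langle z_i,v\rangle$ is strictly increasing for $i\ge1$. Let $\phi$ be the density of $(g_1,\dots,g_N)$, chosen to vanish outside the support of its law. Let $\pi_{ij}(g,\cdot)$ be the density of $g_j$ given $g_i=g$.

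\begin{lemma}\label{lem:density}
For $0\le i<j\le N$ and every $g$ we have $\int\pi_{ij}(g,g')^2\,dg'\le Kt_{ij}^d2^{-t_{ij}}$.
\end{lemma}

\begin{proof}
Abbreviate $t=t_{ij}$ and $r=r_{ij}$. Choose $a+b\le d$ with
\[
t=(x^i_1+\dots+x^i_a)+(x^j_1+\dots+x^j_b)+(d-a-b)r,
\]
and with $a+b=d$ if $j=i+1$. Condition on $g_i$ and $\Theta_j$. We have
\[
z_j=z_i+\Theta_iA_i+\sum_{i<l<j}\Theta_l(A_l+B_l)+\Theta_jB_j .
\]
Let $\Delta$ be the $(a+b)$-dimensional volume of the parallelepiped spanned by the vectors $\Theta_ie_1,\dots,\Theta_ie_a,\Theta_je_1,\dots,\Theta_je_b$, and let $V$ be their span. The first $a$ coordinates of $A_i$ and the first $b$ coordinates of $B_j$ contribute to $z_j$ a vector in $V$ whose density is at most $K2^{-t+(d-a-b)r}/\Delta$.

If $a+b<d$, choose $l\in(i,j)$ with $|x^l|=r$ and let $Y=\Theta_l(A_l+B_l)$. Its norm lies in $[2^{r+1},6\cdot2^r]$ and has density at most $K2^{-r}$. The law of $\Theta_l$ is at most $K$ times Haar measure. So $Y$ has density at most $K2^{-dr}$, and its projection to $V^\perp$ has density at most $K2^{-(d-a-b)r}$.

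These two contributions are independent of each other and of the remaining terms. Hence the conditional density of $z_j$ is at most $K2^{-t}/\Delta$. It is also at most $K$, because the density of $B_j$ is. Therefore
\[
\int\pi_{ij}(g,g')^2\,dg'\le K\,\EE\big[\min\{1,2^{-t}/\Delta\}\big],
\]
where we may take $\Theta_j$ to be Haar distributed.

Write $\Delta=\delta_1\cdots\delta_b$, where $\delta_k$ is the distance of $\Theta_je_k$ from the span of the preceding vectors in the list. Given $\Theta_je_1,\dots,\Theta_je_{k-1}$, the vector $\Theta_je_k$ is uniform on the unit sphere of their orthogonal complement. That complement contains a unit vector orthogonal to the span just mentioned, so $\delta_k\le\varepsilon$ has conditional probability at most $K\varepsilon$. Finally, $\min\{1,2^{-t}/\Delta\}\le2^{-t}\prod_k\min\{2^t,1/\delta_k\}$, and each factor of the product has conditional mean at most $Kt$.
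\end{proof}

\begin{lemma}\label{lem:second}
If $\ell_0$ is large, then for every $g_0$, $v$ and colour, with probability at least $p$ there are $g_i\in\Pi_{x^i}$ with $\phi(g_1,\dots,g_N)>0$.
\end{lemma}

\begin{proof}
Let $Z$ be the sum of $\phi(g_1,\dots,g_N)/\prod_i\mu_{x^i}$ over all such tuples. The points of a tuple are distinct, so $\EE Z=1$ by the Mecke formula. For $I\subset\{1,\dots,N\}$ let $\phi_I$ be the density of $(g_i)_{i\in I}$, and let $S_I=\|\phi_I\|_2^2/\prod_{i\in I}\mu_{x^i}$.

If two tuples share points, these occur in the same order in both, since $\langle z_i,v\rangle$ increases. The pattern of coincidences is therefore determined by two index sets $I,J$ carrying the same sequence of letters. By the Mecke formula and the Cauchy--Schwarz inequality, this pattern contributes
\[
\frac{\int\phi_I\phi_J}{\prod_{i\in I}\mu_{x^i}}\le\sqrt{S_IS_J}
\]
to $\EE Z^2$. Disjoint tuples contribute one. Hence $\operatorname{Var}Z\le\big(\sum_{I\ne\emptyset}\sqrt{S_I}\big)^2$.

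For $I=\{i_1<\dots<i_k\}$ and $i_0=0$, the Markov property, Lemma~\ref{lem:density}, \eqref{eq:mu} and~\eqref{eq:rooted} give
\[
\sqrt{S_I}\le\prod_{l=1}^k\chi(M_{i_{l-1}i_l}),\qquad\text{where }\chi(M)=Ku^{-1/2}M^{d+1}2^{-M^{3/4}/4}.
\]
Given $i$ and $M$, at most $3000\cdot4^{M^{2/3}}$ indices $j\in(i,N]$ have $M_{ij}=M$. For $M=\ell$ this is a bound on $N$. For $M<\ell$ the stretch from $i$ to $j$ contains no full period, so it consists of at most two subwords of our good word. Thus $\sum_{I\neq\emptyset}\sqrt{S_I}\le\sum_{k\ge1}\xi^k$, with
\[
\xi=3000\sum_{M\ge\ell_0}4^{M^{2/3}}\chi(M).
\]
As $\xi\to0$ for $\ell_0\to\infty$, the lemma follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Let $L=1000n2^\ell$, embed the lattice $L\Z^2$ in $\R^d$, and call the balls of radius $L/10$ around its sites \emph{cells}. Suppose that $z_0$ lies in a cell, and let $v$ point from $z_0$ to a neighbouring site.

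Along any tuple with $\phi>0$ we have $z_{kn}=z_0+\Theta_0A_0+y_k$, where $y_0=0$ and $y_k$ makes an angle of at most $1/100$ with $v$. The increments $y_k-y_{k-1}$ have norm at most $6n2^\ell$. Their component along $v$ is at least $2^{\ell-1}$, because each period contains a letter of size $\ell$. So for some first $k\le3000n$ the component of $y_k$ along $v$ exceeds the distance from $z_0$ to the neighbouring site. For this $k$, the point $z_{kn}$ is within $0.03L$ of that site, and $z_1,\dots,z_{kn}$ are within $3L$ of it.

Thus, by Lemma~\ref{lem:second}, a given box $z_0+\Theta_0Q_{x^0}$ centred in a cell is connected, with probability at least $p$, to a box of shape $x^0$ centred in a prescribed neighbouring cell. The connection uses only boxes of a prescribed colour that are centred within $3L$ of the neighbouring site.

Colour the edges of $L\Z^2$ with a bounded number of colours, so that distinct edges of the same colour are more than $6L$ apart. Reserve one more colour to find, with positive probability, a box of shape $x^0$ centred in the cell at the origin. Then test edges from reached to unreached sites one at a time, starting from the box already found and using the colour of the edge. Different tests use independent Poisson points, so each succeeds with conditional probability at least $p$. The set of reached sites dominates a supercritical percolation cluster. Hence $\mathscr C$ has an unbounded component with positive probability.
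\end{proof}

\subsection{The criterion for non-robustness}\label{sec:nonrobust}

We prove Theorem~\ref{thm:general}(ii). Fix $\ell_0$ so large that the hypothesis holds with $\ell=\ell_0$. In this section $K$ may also depend on $\ell_0$, and all weights are computed with the truncated cost
\[
\bar c(x)=\min\{c(x),4d|x|\}.
\]
There is still no $1$-supercritical word. Otherwise Lemma~\ref{lem:delete} would allow us to delete the letters with $\bar c(x)=4d|x|$ one at a time, leaving a word that is $1$-supercritical for~$c$.

The distance between two grains on a path is bounded by the sum of the diameters in between, and not by their maximum. We therefore define the \emph{summed gap} of an edge as $\tilde r=\lceil\log_2\sum2^{|x|}\rceil$, where the sum is over the skipped letters, and $\tilde r=0$ if there are none. Let $\widetilde W(I)$ be the weight $W_{1/4}(I)$ computed with summed gaps.

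\begin{lemma}\label{lem:sum}
Every word has a skeleton $I$ with $\widetilde W(I)\le0$.
\end{lemma}

\begin{proof}
Suppose that the letters skipped by an edge form one or two good subwords. Then $\tilde r\le r+r^{2/3}+2$ and $r\ge\ell_0$, so $\psi_{1/4}(\tilde r)\le\psi_{1/2}(r)$. The value of such an edge in $\widetilde W$ is thus at most its value in $W_{1/2}$. This proves the lemma for good words.

We proceed by induction on the number of letters. Let $X$ have a minimal bad subword $U$, with $|U|=\ell$. By Lemma~\ref{lem:long} with $\lambda=\frac12$ and the previous paragraph, $U$ has a skeleton $J$ whose open weight in the sense of $\widetilde W$ is at most $-\ell^{5/4}/8$.

Since $\#U\le2^{\ell^{2/3}}+1$, we have $\ell':=\lceil\log_2\sum_{x\in U}2^{|x|}\rceil\le2\ell$. Replace $U$ by the single letter $y=(\ell',0,\dots,0)$. The new word is shorter, so it has a skeleton $I$ with $\widetilde W(I)\le0$. If $I$ does not contain $y$, it is also a skeleton of $X$, and its summed gaps in $X$ are no larger.

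If $I$ contains $y$, replace $y$ by $J$. The one or two edges at $y$ become edges at the ends of $J$. For each of them, each of the $3d$ numbers in Definition~\ref{def:words} grows by at most $\ell'+1$. Since $\psi_{1/4}$ is subadditive, the value grows by at most $6d\ell$. As $\bar c(y)\le8d\ell$, the weight grows by at most $20d\ell-\ell^{5/4}/8$, which is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
The \emph{type} of a grain is the shape $(\lfloor\log_2D^{(j)}\rfloor)_j$ if this has size at least $\ell_0$, and $(\ell_0,\dots,\ell_0)$ otherwise. A grain has type $x$ with probability at most $K2^{-\bar c(x)}$. It then lies in a box with sides $2^{x_j+1}$ and has diameter at most $2^{|x|+1}$.

The hypothesis for one-letter words gives $c(x)\ge t_1(x,x;0)\ge\sum_jx_j+|x|^{3/4}$. Hence $\EE\prod_jD^{(j)}<\infty$, and almost surely every bounded set meets only finitely many grains.

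A grain of type $x$ can be covered by $K2^{f_x(s)}$ balls of radius $2^s$. For $s\ge r$, the translations that bring a given grain of type $y$ within distance $2^{r+1}$ of a given grain of type $x$ therefore have volume at most $K2^{ds+f_x(s)+f_y(s)}$. By~\eqref{eq:t}, the expected number of grains of type $y$ within distance $2^{r+1}$ of a given grain of type $x$ is at most
\begin{equation}\label{eq:first}
Ku\,2^{t(x,y;r)-\bar c(y)}.
\end{equation}

For grains $G,G'$ of types $x,y$, let $r$ be the least nonnegative integer such that $\dist(G,G')\le2^{r+1}$, and put $w(G,G')=t_{1/4}(x,y;r)-\bar c(y)$. By \eqref{eq:first} and~\eqref{eq:slack}, for every fixed $G$,
\[
\EE\sum_{G'}2^{-w(G,G')}\le Ku\sum_y\sum_{r\ge0}2^{-\max\{|y|,r\}^{3/4}/4}\le\frac12,
\]
provided that $u$ is small. Let $G_0$ be the unit ball, given the type $(\ell_0,\dots,\ell_0)$. By the Mecke formula, almost surely
\begin{equation}\label{eq:finite}
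\sum_{k\ge1}\ \sum_{G_1,\dots,G_k\text{ distinct}}2^{-w(G_0,G_1)-\dots-w(G_{k-1},G_k)}<\infty .
\end{equation}

Suppose that \eqref{eq:finite} holds and that an unbounded component meets $G_0$. By local finiteness there are distinct grains $G_1,G_2,\dots$ with $G_{i-1}\cap G_i\ne\emptyset$ for all $i\ge1$. Let $x^i$ be their types and let $\tilde r_{ij}$ be the summed gap between positions $i$ and $j$. Define $H(0)=0$ and
\[
H(j)=\min_{0\le i<j}\big\{H(i)+t_{1/4}(x^i,x^j;\tilde r_{ij})-\bar c(x^j)\big\}.
\]
Since $\dist(G_i,G_j)\le2^{\tilde r_{ij}+1}$, the number $2^{-H(j)}$ is bounded by a term of~\eqref{eq:finite} whose last grain is $G_j$. Hence $H(j)\to\infty$, and infinitely many $i$ satisfy
\begin{equation}\label{eq:record}
H(l)>H(i)\quad\text{for all }l>i.
\end{equation}
By Dickson's lemma~\cite{Dic}, every infinite sequence of nonnegative integer vectors has a term that is coordinatewise at most some later term. So there are $i<j$ such that $i$ satisfies~\eqref{eq:record} and $x^i\le x^j$ coordinatewise.

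By Lemma~\ref{lem:sum}, the word $(x^{i+1},\dots,x^j)$ has a skeleton $I=\{i_1<\dots<i_k\}$ with $\widetilde W(I)\le0$. Its closing edge has value at least $t_{1/4}(x^i,x^{i_1};\tilde r_{ii_1})$. If $i_k=j$, this holds because $x^i\le x^j$. If $i_k<j$, it holds because the summed gap of the closing edge is at least $\max\{|x^i|,\tilde r_{ii_1}\}$. Therefore $H(i_k)\le H(i)+\widetilde W(I)\le H(i)$, contradicting~\eqref{eq:record}.

So almost surely no unbounded component meets $G_0$, and by stationarity there is none.
\end{proof}

\subsection{The universal criterion}\label{sec:universal}

Let $\mathbf1_k$ be the vector with $k$ ones followed by $d-k$ zeros.

\begin{proof}[Proof of Theorem~\ref{thm:universal}, sufficiency]
For finite $\alpha_k$, regular variation gives $c(n\mathbf1_k)=(\alpha_k+o(1))n$. Under (a), the word with the single letter $n\mathbf1_k$ has weight $(\min\{2k,d\}-\alpha_k+o(1))n$, and Theorem~\ref{thm:general}(i) applies.

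Suppose that (b) holds and (a) fails, so that $\alpha_m\ge d$. For $0<b<d/\alpha_m\le1$ consider the word $(n\mathbf1_k,\lfloor bn\rfloor\mathbf1_m)$. As $n\to\infty$, the weights $W_{-1}$ of the skeletons $\{1,2\}$, $\{1\}$ and $\{2\}$, divided by $n$, tend to
\[
2k-\alpha_k+(2m-\alpha_m)b,\qquad 2k-\alpha_k+(d-2k)b,\qquad d-\alpha_mb .
\]
By (b), the first number is positive for $b$ close to $d/\alpha_m$. The second is at least the first, because $d-2k\ge2m-d\ge2m-\alpha_m$. The third is positive. Again Theorem~\ref{thm:general}(i) applies.
\end{proof}

For the converse, assume that (a) and (b) both fail, and for now that all $\alpha_k$ are finite. A \emph{$k$-disc} is a letter $x=a\mathbf1_k$ with real $a>0$, to which we assign the cost $c_x=\alpha_ka$. We will show that no word of discs is $0$-supercritical. Put
\[
\varphi_x(s)=f_x(s)+\tfrac12(ds-c_x).
\]
Share the cost of each letter equally between its two edges. By~\eqref{eq:t}, the weight of a skeleton is then the sum over its edges $(x,y;r)$ of $\min_{s\ge r}\{\varphi_x(s)+\varphi_y(s)\}$.

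For a possibly empty word $U$, let $E(x,U,y)$ be the minimum of this sum, without a closing edge, over the skeletons of the word $xUy$ that contain both ends. It is invariant under reversal, and with $|\emptyset|=0$ it satisfies
\begin{align}
E(x,U,y)&\le\varphi_x(s)+\varphi_y(s)\qquad\text{for every }s\ge|U|,\label{eq:skip}\\
E(x,U_1zU_2,y)&\le E(x,U_1,z)+E(z,U_2,y).\label{eq:split}
\end{align}
We refer to these bounds as \emph{skipping at resolution $s$} and \emph{splitting at $z$}.

A disc $S=a\mathbf1_k$ with $k<d/2$ is \emph{thin}. We set $\delta_S=\alpha_k/2-k\ge0$, so that
\[
\varphi_S(s)=(d/2-k)s-\delta_Sa\qquad\text{for }s\le a.
\]
A disc $F=b\mathbf1_m$ with $m\ge d/2$ is \emph{fat}. We set $\rho_F=\alpha_mb/d\ge b$ and $g_F=dm/\alpha_m-d/2$. Then
\[
\varphi_F(s)=g_F\rho_F-(m-d/2)s\quad\text{for }s\le b,\qquad\varphi_F(s)=\tfrac d2(s-\rho_F)\quad\text{for }s\ge b.
\]
By convexity, $\varphi_F(s)\le g_F(\rho_F-s)$ on $[0,\rho_F]$.

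The failure of (a) and (b) implies that
\begin{equation}\label{eq:small}
g_F\le\delta_S\qquad\text{if }k+m\le d.
\end{equation}
If $k+m>d$, we apply \eqref{eq:small} to the indices $k$ and $d-k$ and use $\alpha_m\ge\alpha_{d-k}$ and $\alpha_m\ge d$. This gives
\begin{equation}\label{eq:large}
\frac{d(d-k)}{\alpha_m}-\frac d2\le\delta_S\qquad\text{and hence}\qquad g_F\le\delta_S+k+m-d .
\end{equation}

Let $\rho(U)$ be the largest value of $\rho_F$ among the fat letters of $U$, or $0$ if there are none. Let $\sigma(U)=\max\{|U|,\rho(U)\}$. For single letters this means $\sigma(S)=|S|$ and $\sigma(F)=\rho_F$.

\begin{lemma}\label{lem:discs}
Let $F$ be fat, let $S,S'$ be thin, let $y$ be any disc, and let $U$ be a possibly empty word of discs.
\begin{enumerate}[(i)]
\item If $\sigma(U)\le\sigma(y)\le|F|$, then $E(F,U,y)\le g_F(\rho_F-\sigma(y))$.
\item If $\max\{|F|,|U|\}\le|S|$ and $\rho(U)\le\rho_F$, then $E(F,U,S)\le\delta_S(\rho_F-|S|)$.
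\item If $|U|\le\min\{|S|,|S'|\}$, then $E(S',U,S)\le\delta_{S'}(\rho(U)-|S'|)+\delta_S(\rho(U)-|S|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the three statements together by induction on $\#U$.

For (iii), if $U$ has no fat letter, keep all letters and use resolution $0$ on every edge. Otherwise split at a fat letter attaining $\rho(U)$ and apply (ii) to both parts. For (i) with $y$ fat, skip at resolution $\rho_y$, where $\varphi_y$ vanishes.

It remains to prove (i) with $y=S$ thin, and (ii). Write $F=b\mathbf1_m$ and $S=a\mathbf1_k$, drop the subscripts from $\rho_F$, $g_F$ and $\delta_S$, and let $r=\sigma(U)$. In (i) we have $r\le a\le b$, and in (ii) we have $b\le a$.

\emph{Case 1: $r\le\min\{a,b\}$ and $k+m>d$.} Skip at resolution $\min\{a,b\}$ and use~\eqref{eq:large}. If $a\le b$, this gives $g\rho-(\delta+k+m-d)a\le g(\rho-a)$. If $b\le a$, it gives $(d-k)b-d\rho/2-\delta a\le\delta(\rho-a)$.

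\emph{Case 2: $r\le\min\{a,b\}$ and $k+m\le d$.} We claim that
\[
E(F,U,S)\le g(\rho-r)+\delta(r-a).
\]
If $U$ is empty, use resolution $0$. Otherwise split at a letter $z$ with $\sigma(z)=r$. The first part is at most $g(\rho-r)$ by (i). The second part is at most $\delta(r-a)$, by (ii) if $z$ is fat and by (iii) if $z$ is thin. This proves the claim. Since $g\le\delta$ and $r\le\min\{a,\rho\}$, the bound is at most $g(\rho-a)$ and also at most $\delta(\rho-a)$.

The remaining cases concern only (ii), with $r>b$. Let $\rho'=\rho(U)\le\rho$.

\emph{Case 3: $r>b$ and $2r>\rho+\rho'$.} Then $r>\rho'$, so $r=|U|$ is the size of a thin letter $S'$. Split at $S'$. By (ii) and (iii),
\[
E(F,U,S)\le\delta_{S'}(\rho-r)+\delta_{S'}(\rho'-r)+\delta(\rho'-a)\le\delta(\rho-a).
\]

\emph{Case 4: $r>b$ and $2r\le\rho+\rho'$.} If $U$ has a fat letter, split at one attaining $\rho'$. Skipping at resolution $r$ bounds the first part by $\frac d2(2r-\rho-\rho')\le0$. By (ii), the second part is at most $\delta(\rho'-a)\le\delta(\rho-a)$. If $U$ has no fat letter, then $\rho'=0$ and $r\le a$. Skipping at resolution $r$ then gives at most $\frac d2(2r-\rho)-\delta a\le-\delta a$.
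\end{proof}

\begin{lemma}\label{lem:nodiscs}
Every word of discs has a skeleton with $W_0(I)\le0$.
\end{lemma}

\begin{proof}
If all letters are thin, keep them all and use resolution $0$. Otherwise let $F$ be a fat letter with maximal $\rho_F$. If all letters have size at most $\rho_F$, the skeleton consisting of $F$ alone has weight at most $2\varphi_F(\rho_F)=0$. If not, a letter $S$ of maximal size is thin and $|S|>\rho_F$. Applying Lemma~\ref{lem:discs}(ii) to both arcs between $F$ and $S$ gives a skeleton of weight at most $2\delta_S(\rho_F-|S|)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}, necessity]
Suppose that (a) and (b) fail, now allowing infinite indices. Let $\PP(R_k\ge r)=(r\,h(r))^{-\alpha_k}$ for $r\ge1$, and let $R_k=1$ if $\alpha_k=\infty$. Choose $k$ uniformly from $\{1,\dots,d\}$, and let $C$ be a uniformly rotated ellipsoid with $k$ axes of length $R_k$ and $d-k$ axes of length one. For $r>1$,
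\[
\PP(D^{(k)}\ge r)=\frac1d\sum_{j\ge k}(r\,h(r))^{-\alpha_j},
\]
so the tail indices are as required.

Conditions (a) and (b) also fail for the finite indices $\bar\alpha_k=\min\{\alpha_k,2d\}$. If a shape $x$ has exactly $k\ge1$ nonzero coordinates, then
\[
\psi_1x\le\psi_1(|x|)\mathbf1_k\qquad\text{and}\qquad c(x)\ge\bar\alpha_k\psi_1(|x|).
\]
So the weights $W_1$ of a word of nonzero shapes are bounded by the weights $W_0$ of a word of discs for the indices $\bar\alpha_k$. By Lemma~\ref{lem:nodiscs} no such word is $1$-supercritical, and $C$ is non-robust by Theorem~\ref{thm:general}(ii).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Sticks and discs}
The tail indices are $-\alpha_1$, $-\alpha_2$ and $-\infty$. If $\alpha_2(\alpha_1+1)<12$, robustness follows from Theorem~\ref{thm:universal}.

If $\alpha_2(\alpha_1+1)>12$, then for small $\varepsilon>0$ both (a) and (b) fail for the indices $(1-\varepsilon)\alpha_k$. A large shape $x$ with $k$ nonzero coordinates has $c(x)\ge\alpha_k|x|\ge(1-\varepsilon)\alpha_k\psi_1(|x|)$. The preceding proof therefore gives non-robustness.

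The same argument applies to the sticks alone, with indices $(\alpha_1,\infty,\infty)$. It also applies to the discs alone, with indices $(\alpha_2,\alpha_2,\infty)$, because $\alpha_2>3$.

\subsection{Ellipsoids with strongly dependent axes}
For $\alpha<2$ robustness follows from (a). Let $2\le\alpha<\frac12(3+\sqrt{1+8\gamma})$. Then $\alpha<3$ and $(\alpha-2)(\alpha-1)<2\gamma$, so we can choose $b\in(\alpha-2,1)$ with $(\alpha-2)(1+b)<2\gamma$. Consider the word with the two letters $(n,\lfloor\gamma n\rfloor,0)$ and $(\lfloor bn\rfloor,0,0)$. Up to errors $o(n)$, the skeletons $\{1,2\}$, $\{1\}$ and $\{2\}$ have weights at least
\[
\big(2\gamma-(\alpha-2)(1+b)\big)n,\qquad(2+b-\alpha)n,\qquad(3-\alpha b)n .
\]
All three are positive, and Theorem~\ref{thm:general}(i) gives robustness.

For non-robustness let $\beta=2\gamma/(1+\gamma)$. A shape $x$ of finite cost satisfies $x\le(a,\gamma a,0)$ and $c(x)=\alpha a$, where $a=\max\{x_1,x_2/\gamma\}$. It suffices to show that every word in the letters $y_a=(a,\gamma a,0)$, with costs $(2+\beta)a$, has a skeleton of nonpositive weight. Then $\Lambda\le(2+\beta)/\alpha$, and Corollary~\ref{cor:index} applies for $\alpha>2+\beta$.

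We use the notation of Section~\ref{sec:universal}. Here $\varphi_{y_a}(s)=\frac12(s-\beta a)$ for $\gamma a\le s\le a$. We claim that
\[
E(y_a,U,y_{a'})\le0\qquad\text{whenever }a\ge a'\ge\max\{\gamma a,|U|\}.
\]
Put $\theta=\beta(a+a')/2$, so that $\theta\ge\gamma a$. If $|U|\le\theta$, skipping at resolution $s=\max\{\gamma a,|U|\}$ gives the bound $s-\theta\le0$. Otherwise split at a letter of $U$ of maximal size. This size lies in $(\gamma a,a']$, so both parts satisfy the hypothesis of the claim, which follows by induction on $\#U$.

Finally, given any word, apply the claim with both ends equal to a letter of maximal size and with $U$ the rest of the circle. This gives the required skeleton.

\end{document}
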